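# Triangle packings in dense graphs that are hard to make triangle-free: the optimal dependence on the density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a large graph with $n$ vertices and $m\ge\beta n^2$ edges, from which $(1/2-o(1))m$ edges must be deleted to destroy all triangles. Yuster proved that $G$ has $(1/4+c\beta)m$ edge-disjoint triangles. Baron and Kahn showed that the guaranteed gain over $1/4$ tends to $0$ with $\beta$. We prove that this gain is $\Theta(\sqrt\beta)$, improving both results. We also show that in every graph the triangle cover number $\tau$ and its fractional relaxation $\tau^*$ satisfy $\tau\le 2\tau^*-\tau^2/(49n^2)$, and that this is sharp up to the constant.

## 1. Introduction

Throughout, $G$ is a simple graph with $n$ vertices and $m$ edges. Let $\nu=\nu(G)$ be the maximum number of edge-disjoint triangles, and let $\tau=\tau(G)$ be the minimum number of edges meeting every triangle. A *fractional cover* is a function $f:E(G)\to[0,1]$ whose sum on every triangle is at least $1$. Its minimum total weight is denoted by $\tau^*=\tau^*(G)$. We always have $\nu\le\tau^*\le\tau\le m/2$.

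Tuza conjectured that $\tau\le2\nu$. The best general bound we know of is $\tau\le\frac83\nu$, in a recent preprint [9]. Krivelevich [7] proved $\tau\le2\tau^*$, and Haxell and Rödl [4] proved that, uniformly over all $n$-vertex graphs,

$$\nu\ge\tau^*-o(n^2).\tag{1}$$

Call $G$ *$\delta$-hard* if $\tau\ge(1-\delta)m/2$. For $0<\beta<1/2$, let $\pi(\beta)$ be the supremum of all $p$ with the following property: there are $\delta>0$ and $N$ such that every $\delta$-hard graph with $n\ge N$ and $m\ge\beta n^2$ has $\nu\ge pm$. The results above, together with the trivial bound $\nu\le m/3$, give $1/4\le\pi(\beta)\le1/3$.

### Previous results

* Yuster [10] proved $\pi(\beta)\ge\frac14+\frac{\beta^2}{3200}$ in the 2010 arXiv version of his paper. The journal version improves this to $\pi(\beta)\ge\frac14+c\beta$ with $c\ge\frac1{100}$.
* Baron and Kahn [2] disproved two conjectures of Yuster by showing that $\pi(\beta)\to\frac14$ as $\beta\to0$. Their theorem gives no rate. The density of their examples is determined by a lemma whose proof uses the sparse regularity lemma.
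* For graphs that need not be hard, Chapuy, DeVos, McDonald, Mohar and Scheide [3] improved Krivelevich's inequality by a term of order $\sqrt{\tau^*}$. Recently Liu and Zeng [8] proved, as one step in their main theorem, Tuza's conjecture for large graphs with $\nu\ge10^{-5}n^2$. Run with general parameters, their argument gives $2\tau^*-\tau=\Omega(\tau^3/n^4)$.

To our knowledge these are the best previous bounds.

### New results

Our main theorem determines the order of $\pi(\beta)-\frac14$.

**Theorem 1.** *For every $0<\beta<1/2$,*

$$\frac14+\frac{\sqrt\beta}{13}\;<\;\pi(\beta)\;<\;\frac14+8\sqrt\beta .$$

*In particular, there are $\delta(\beta)>0$ and $N(\beta)$ such that every $\delta$-hard graph with $n\ge N$ and $m\ge\beta n^2$ has at least $(\frac14+\frac{\sqrt\beta}{13})m$ edge-disjoint triangles. As $\beta\to0$, the constant $\frac1{13}$ can be replaced by $\frac1{\sqrt8}-o(1)$.*

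The second theorem settles the corresponding question without the hardness assumption. It improves the cubic saving that follows from [8] to a quadratic one, which is optimal.

**Theorem 2.** *Every graph satisfies*

$$\tau\le 2\tau^*-\frac{\tau^2}{49n^2}.$$

*Consequently, for fixed $\beta>0$, every sufficiently large graph with $\tau\ge\beta n^2$ satisfies $\tau\le(2-\beta/25)\nu$. Conversely, for $0<\beta\le1/64$ there are arbitrarily large graphs with $\tau\ge\beta n^2$ and $\tau\ge(2-192\beta)\nu$.*

Both sharpness statements come from the following examples.

**Theorem 3.** *Let $q\ge2$ be a fixed power of $2$, and let $n\to\infty$ through multiples of $2q^3$.*

*(a) There are $n$-vertex graphs with*

$$m=\Big(\frac{q+2}{6q^3}+o(1)\Big)n^2,\qquad \tau=\Big(\frac12-o(1)\Big)m,\qquad \tau^*\le\Big(\frac14+\frac{3}{2(q+2)}+o(1)\Big)m .$$

*(b) There are $n$-vertex graphs with*

$$\tau\ge\Big(\frac{q-1}{8q^2}-o(1)\Big)n^2,\qquad \tau^*\le\Big(\frac{q+2}{16q^2}+o(1)\Big)n^2 .$$

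### Method

Like Yuster, we compare the light and heavy edges of an optimal fractional cover. The new ingredient is that the matrix of densities between the parts of a hard graph is, in the limit, positive semidefinite with diagonal entries at most $1$. Lemma 5 turns this into a lower bound on the number of heavy edges.

The examples in Theorem 3(a) follow the construction of Baron and Kahn. What is new is the analysis, a short weighted Mantel theorem (Lemma 7) that needs only a bound on the least eigenvalue.

Lemmas 5 and 7 both use the matrix with entries $|N_i\cap N_j|/\sqrt{|N_i||N_j|}$, where the $N_i$ are neighbourhoods.

## 2. Tools

### Regularity

A pair $(A,B)$ of disjoint vertex sets is *$\varepsilon$-regular* in a graph if, for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\varepsilon|A|$ and $|B'|\ge\varepsilon|B|$, the edge densities of $(A',B')$ and $(A,B)$ differ by at most $\varepsilon$. We use Szemerédi's regularity lemma for two graphs at once (see [5]).

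> For every $0<\varepsilon<1/2$ there is $M$ with the following property. Given graphs $G_1,G_2$ on the same set of $n\ge M$ vertices, there are disjoint vertex sets $V_1,\dots,V_k$ of equal size, with $1/\varepsilon\le k\le M$, which cover all but at most $\varepsilon n$ vertices, and such that all but at most $\varepsilon k^2$ of the ordered pairs $(V_i,V_j)$ with $i\ne j$ are $\varepsilon$-regular in both graphs.

Call $(i,j)$ *good for $G_r$* if $i\neq j$ and $(V_i,V_j)$ is $\varepsilon$-regular of density at least $2\varepsilon$ in $G_r$. We need two standard consequences.

**(R1)** At most $3\varepsilon n^2$ edges of $G_r$ lie outside the pairs that are good for $G_r$.

Indeed, uncovered vertices account for at most $\varepsilon n^2$ edges, the insides of the parts for $\varepsilon n^2/2$, irregular pairs for $\varepsilon n^2/2$, and pairs of density below $2\varepsilon$ for $\varepsilon n^2$.

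**(R2)** If $(h,i)$ and $(h,j)$ are good for $G_1$ and $(i,j)$ is good for $G_2$, then there are vertices $x,y,z$ with $xy,xz\in E(G_1)$ and $yz\in E(G_2)$.

Indeed, all but at most $2\varepsilon|V_h|$ vertices $x\in V_h$ are $G_1$-adjacent to at least an $\varepsilon$-fraction of both $V_i$ and $V_j$. For such an $x$, there is a $G_2$-edge between these two neighbourhoods.

### Rounding at a threshold

The next lemma is a variant of Krivelevich's argument [7]. It also appears in [8].

**Lemma 4.** *Let $f$ be a fractional cover of $G$ and let $0\le\eta<1/3$. Then*

$$\tau\le\big|\{e: f(e)\ge\tfrac{1-\eta}2\}\big|+\tfrac12\big|\{e:\eta<f(e)<\tfrac{1-\eta}2\}\big| .$$

*Proof.* Delete the first set. No remaining triangle has an edge of weight at most $\eta$, since its total weight would be less than $\eta+2\cdot\frac{1-\eta}2=1$. So all remaining triangles lie in the second set. That set can be made bipartite by deleting at most half of its edges. ∎

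## 3. The lower bound in Theorem 1

### An inequality for positive semidefinite matrices

**Lemma 5.** *Let $W$ be a nonzero, real symmetric, positive semidefinite $k\times k$ matrix with entries in $[0,1]$. For $T\subseteq[k]^2$ put*

$$\mu(T)=k^{-2}\sum_{(i,j)\in T}W_{ij},$$

*and let $w=\mu([k]^2)$. Let $S$ be a graph on $[k]$, viewed as a symmetric set of ordered pairs. Let $Q$ be the set of ordered pairs $(i,j)$, with $i=j$ allowed, such that $i$ and $j$ have a common neighbour in $S$. Then*

$$\mu(Q)\ge\frac{2\,\mu(S)^2}{\sqrt w\,(1+\sqrt w)} .$$

*Proof.* Choose vectors $\phi_1,\dots,\phi_k$ with $W_{ij}=\langle\phi_i,\phi_j\rangle$. Then $\|\phi_i\|\le1$. Their mean $\bar\phi$ has norm $\sqrt w$, so $\chi=\bar\phi/\sqrt w$ is a unit vector, and

$$\frac1k\sum_h\|\phi_h+\chi\|^2\le 2+2\langle\bar\phi,\chi\rangle=2(1+\sqrt w).\tag{2}$$

Let $N_i$ be the neighbourhood of $i$ in $S$, and put

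$$\sigma_i=\frac{|N_i|}k,\qquad s_i=\frac1k\sum_{h\in N_i}W_{ih},\qquad d_i=\frac1k\sum_{h=1}^kW_{ih}.$$

Then $d_i\ge s_i\ge 0$, $\langle\phi_i,\chi\rangle=d_i/\sqrt w$ and $\frac1k\sum_i s_i=\mu(S)$. Define

$$\psi_h=\frac1k\sum_{i\in N_h}\frac{\phi_i}{\sqrt{\sigma_i}} .$$

This is well defined because $i\in N_h$ implies $\sigma_i>0$. Expanding the squares gives

$$\frac1k\sum_h\|\psi_h\|^2=\frac1{k^2}\sum_{(i,j)\in Q}W_{ij}\,\frac{|N_i\cap N_j|}{\sqrt{|N_i||N_j|}}\le\mu(Q).\tag{3}$$

On the other hand, changing the order of summation and applying the AM–GM inequality gives

$$\begin{aligned}
\frac1k\sum_h\langle\psi_h,\phi_h+\chi\rangle
&=\frac1k\sum_{i:\,\sigma_i>0}\Big(\frac{s_i}{\sqrt{\sigma_i}}+\frac{\sqrt{\sigma_i}\,d_i}{\sqrt w}\Big)\\
&\ge\frac{2}{w^{1/4}}\cdot\frac1k\sum_i\sqrt{s_id_i}\;\ge\;\frac{2\mu(S)}{w^{1/4}} .
\end{aligned}\tag{4}$$

Here we used that $s_i=0$ whenever $\sigma_i=0$. By Cauchy–Schwarz, (2), (3) and (4) imply

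$$\frac{4\mu(S)^2}{\sqrt w}\le 2(1+\sqrt w)\,\mu(Q).\qquad∎$$

### Transfer to hard graphs

Fix $0<\beta<1/2$ and set

$$\kappa=\frac{2\sqrt{2\beta}}{1+\sqrt{2\beta}} .$$

Note that $\sqrt{2\beta}\le\kappa\le1$.

**Proposition 6.** *For every $\xi>0$ there are $\delta>0$ and $N$ such that the following holds. Let $G$ be $\delta$-hard, with $n\ge N$ and $m\ge\beta n^2$. Let $Z,U\subseteq E(G)$ be such that, whenever two edges of a triangle lie in $Z$, the third lies in $U$. Then*

$$\frac{|U|}m\ge\kappa\Big(\frac{|Z|}m\Big)^2-\xi .$$

*Proof.* Suppose not. Then there is a sequence of counterexamples $(G,Z,U)$ with $n\to\infty$ and $\tau=m/2-o(n^2)$. Passing to a subsequence, we may assume that

$$\frac{2m}{n^2}\to w\ge2\beta,\qquad \frac{|Z|}m\to z,\qquad \frac{|U|}m\to u\le\kappa z^2-\xi .$$

Fix $0<\varepsilon<\beta$, and apply the regularity lemma to the graphs with edge sets $Z$ and $R=E(G)\setminus U$. Let $S$ be the set of pairs that are good for $Z$. Let $e(V_i,V_j)$ be the number of ordered pairs in $V_i\times V_j$ that are adjacent in $G$, where $i=j$ is allowed. Along a further subsequence, $k$ and $S$ are constant and all the limits

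$$W_{ij}=\lim\frac{e(V_i,V_j)}{(n/k)^2}\in[0,1]$$

exist.

We claim that $W$ is positive semidefinite. Let $A$ be the adjacency matrix of $G$, and let $x\in[-1,1]^{V(G)}$. Put each vertex $v$ on the first side of a cut independently with probability $(1+x_v)/2$. The expected size of the cut is $m/2-x^{\mathsf T}Ax/4$. Every cut is triangle-free, so it has at most $m-\tau=m/2+o(n^2)$ edges. Hence $x^{\mathsf T}Ax\ge-o(n^2)$. Given $y\in[-1,1]^k$, take $x$ equal to $y_i$ on $V_i$ and to $0$ on the uncovered vertices. In the limit we obtain $y^{\mathsf T}Wy\ge0$, which proves the claim.

Define $\mu$ and $Q$ as in Lemma 5. Since at most $\varepsilon n$ vertices are uncovered,

$$0<w-2\varepsilon\le\mu([k]^2)\le w .$$

By (R1) applied to $Z$, we have $\mu(S)\ge zw-6\varepsilon$.

No pair in $Q$ is good for $R$. For diagonal pairs this holds by definition. For the others it follows from (R2) and the hypothesis on $Z$ and $U$. So (R1) applied to $R$ gives $\mu(Q)\le uw+6\varepsilon$.

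Lemma 5 now yields

$$uw+6\varepsilon\ge\frac{2\max\{zw-6\varepsilon,0\}^2}{\sqrt w\,(1+\sqrt w)} .$$

The numbers $u,z,w$ do not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives

$$u\ge\frac{2\sqrt w}{1+\sqrt w}\,z^2\ge\kappa z^2,$$

a contradiction. ∎

### Proof of the lower bound

Fix $\xi>0$, and take $\delta\le\xi$ and $N$ as in Proposition 6. Let $G$ be $\delta$-hard with $n\ge N$ and $m\ge\beta n^2$, and let $f$ be an optimal fractional cover. Put

$$z(\eta)=\frac{|\{e:f(e)\le\eta\}|}m,\qquad g(\theta)=\frac{|\{e:f(e)\ge\theta\}|}m .$$

For $0\le\eta<1/3$, Lemma 4 says that $\tau\le\frac m2\big(1+g(\frac{1-\eta}2)-z(\eta)\big)$. Also $g(\frac{1-\eta}2)+z(\eta)\le1$, because the two edge sets are disjoint. Since $G$ is $\delta$-hard, it follows that

$$g\Big(\frac{1-\eta}2\Big)\ge z(\eta)-\xi
\quad\text{and}\quad
z(\eta)\le\frac{1+\xi}2
\qquad(0\le\eta<\tfrac13).\tag{5}$$

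If two edges of a triangle have weight at most $\eta$, then the third has weight at least $1-2\eta$. So Proposition 6 gives

$$g(1-2\eta)\ge\kappa z(\eta)^2-\xi\qquad(0\le\eta\le\tfrac14).\tag{6}$$

We have $\tau^*/m=\int_0^1g(\theta)\,d\theta$, and we split this integral into three parts. Using $g=1-z$ outside a finite set, then (5), then (6), we get

$$\begin{aligned}
\int_0^{1/3}g&=\frac13-\int_0^{1/3}z,\\
\int_{1/3}^{1/2}g&=\frac12\int_0^{1/3}g\Big(\frac{1-\eta}2\Big)d\eta\;\ge\;\frac12\int_0^{1/3}z-\frac\xi6,\\
\int_{1/2}^{1}g&=2\int_0^{1/4}g(1-2\eta)\,d\eta\;\ge\;2\kappa\int_0^{1/4}z^2-\frac\xi2 .
\end{aligned}$$

By (5), $\frac12\int_{1/4}^{1/3}z\le\frac{1+\xi}{48}$. Adding the three parts therefore gives

$$\frac{\tau^*}m\ge\frac5{16}+\int_0^{1/4}\Big(2\kappa z(\eta)^2-\frac{z(\eta)}2\Big)d\eta-\xi .$$

Bound the integrand below by its minimum over $0\le z\le(1+\xi)/2$, apply (1), and let $\xi\to0$. We obtain

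$$\pi(\beta)\ge\frac14+\Gamma(\kappa),\qquad\text{where}\quad
\Gamma(\kappa)=\min_{0\le z\le1/2}\Big(\frac{\kappa z^2}2+\frac{1-2z}{16}\Big).$$

The minimum defining $\Gamma(1)$ is attained at $z=1/8$ and equals $7/128$. Since $\kappa\le1$,

$$\Gamma(\kappa)\ge\kappa\,\Gamma(1)\ge\frac{7\sqrt2}{128}\sqrt\beta>\frac{\sqrt\beta}{13}.$$

If $\kappa\le1/4$, the minimum is attained at $z=1/2$, so $\Gamma(\kappa)=\kappa/8$. As $\beta\to0$ this equals $(1-o(1))\sqrt{\beta/8}$. This proves both lower bounds in Theorem 1. ∎

## 4. The examples

### A weighted Mantel theorem

The case $\omega\equiv1$ of the next lemma is Mantel's theorem for an even number of vertices. The proof uses only triangles that meet both $X$ and $Y$, so it also extends the version of Mantel's theorem for crossing triangles in [2].

**Lemma 7.** *Let $X$ and $Y$ be disjoint sets of size $s$, and let $\rho>0$. Let $\omega$ be a symmetric nonnegative function on $(X\cup Y)^2$ that equals $\rho$ on $X\times Y$. Suppose that, for each $T\in\{X,Y\}$,*

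1. $\sum_{u,v\in T}\omega(u,v)=\rho s^2$, *and*
2. $\sum_{u,v\in T}\omega(u,v)a_ua_v\ge\rho\big(\sum_{u\in T}a_u\big)^2$ *for all $a\in\mathbb R^T$.*

*Then every triangle-free graph $F$ on $X\cup Y$ satisfies $\sum_{uv\in E(F)}\omega(u,v)\le\rho s^2$.*

*Proof.* Let $C$ be the set of edges of $F$ between $X$ and $Y$. Let $N(v)$ be the set of $F$-neighbours of $v$ on the side opposite to $v$, and put $d_v=|N(v)|$. For $T\in\{X,Y\}$, let $\Omega_T$ be the sum of $\omega(u,v)$ over the ordered pairs $(u,v)\in T^2$ that are not adjacent in $F$, including those with $u=v$. By condition 1,

$$\sum_{uv\in E(F)}\omega(u,v)=\rho|C|+\rho s^2-\tfrac12(\Omega_X+\Omega_Y).$$

It therefore suffices to show that $\Omega_X+\Omega_Y\ge2\rho|C|$.

Two vertices with a common neighbour are not adjacent in $F$. Using this, and then condition 2 once for each $y\in Y$, we get

$$\begin{aligned}
\Omega_X&\ge\sum_{\substack{x,x'\in X\\ d_x,d_{x'}>0}}\omega(x,x')\frac{|N(x)\cap N(x')|}{\sqrt{d_xd_{x'}}}\\
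&=\sum_{y\in Y}\ \sum_{x,x'\in N(y)}\frac{\omega(x,x')}{\sqrt{d_xd_{x'}}}
\;\ge\;\rho\sum_{y\in Y}\Big(\sum_{x\in N(y)}\frac1{\sqrt{d_x}}\Big)^2 .
\end{aligned}$$

Apply the inequality $a^2\ge2a\sqrt{d_y}-d_y$ to each square. Writing the edges of $C$ as $xy$ with $x\in X$ and $y\in Y$, this gives

$$\Omega_X\ge\rho\sum_{xy\in C}\Big(2\sqrt{d_y/d_x}-1\Big).$$

Symmetrically, $\Omega_Y\ge\rho\sum_{xy\in C}\big(2\sqrt{d_x/d_y}-1\big)$. Adding the two bounds and using $\sqrt{d_y/d_x}+\sqrt{d_x/d_y}\ge2$ gives $\Omega_X+\Omega_Y\ge2\rho|C|$. ∎

### From weights to graphs

The following transfer argument is standard.

**Lemma 8.** *Let $G$ be a random graph on $n$ vertices in which each pair $uv$ is an edge independently with probability $p_{uv}$. Suppose that $\sum_{uv\in E(F)}p_{uv}\le L$ for every triangle-free graph $F$ on these vertices. Then, for each fixed $\gamma>0$, with probability $1-o(1)$ every triangle-free subgraph of $G$ has at most $L+\gamma n^2$ edges.*

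*Proof.* Assume $\gamma<1$. Put $\varepsilon=\gamma/4$, and take $M$ from the regularity lemma. Let $\mathcal F$ be the family of graphs obtained as follows: choose disjoint vertex sets $V_1,\dots,V_k$ with $k\le M$ and a triangle-free graph on $[k]$, and join $V_i$ completely to $V_j$ for each of its edges $ij$.

The members of $\mathcal F$ are triangle-free, and $|\mathcal F|\le M(M+1)^n2^{M^2}$. By Hoeffding's inequality, a given member has more than $L+\varepsilon n^2$ edges in $G$ with probability at most $\exp(-4\varepsilon^2n^2)$. So with probability $1-o(1)$, no member does.

Now apply the regularity lemma with $G_1=G_2$ equal to an arbitrary triangle-free subgraph of $G$. By (R2), the good pairs form a triangle-free graph on $[k]$. By (R1), all but $3\varepsilon n^2$ edges of the subgraph therefore lie in a single member of $\mathcal F$. So the subgraph has at most $L+4\varepsilon n^2$ edges. ∎

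### The base graph

Graphs with parameters of the following orders were first constructed by Alon [1]. We use a characteristic-2 variant of a construction of Kopparty [6], and include the short proof.

**Lemma 9.** *For every power of two $q\ge2$, there is a triangle-free $d$-regular graph $H$ on $t$ vertices with all adjacency eigenvalues at least $-\lambda$, where*

$$t=q^3,\qquad d=\frac{q(q-1)}2,\qquad \lambda=\frac{3q}2 .$$

*Proof.* Let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ be the trace, and put $v(x)=(x,x^2,x^3)$. Let $H$ be the Cayley graph of the additive group $\mathbb F_q^3$ with connection set

$$\{y\,v(x):\ x\ne0,\ \operatorname{Tr}y=1\}.$$

By the Vandermonde determinant, any three or fewer vectors $v(x)$ with distinct nonzero $x$ are linearly independent. In particular, $H$ has degree $(q-1)q/2$.

A triangle in $H$ would give a relation $y_1v(x_1)+y_2v(x_2)+y_3v(x_3)=0$ with $x_i\neq0$ and $\operatorname{Tr}y_i=1$ for each $i$. Linear independence forces $x_1=x_2=x_3$, and hence $y_1+y_2+y_3=0$. But this sum has trace $1$. So $H$ is triangle-free.

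The eigenvalues of $H$ are indexed by $a\in\mathbb F_q^3$ and equal

$$\sum_{x\ne0}\sum_{y\in\mathbb F_q}\frac{1-(-1)^{\operatorname{Tr}y}}2\,(-1)^{\operatorname{Tr}(y\,a\cdot v(x))}
=\frac q2\Big(\#\{x\ne0:a\cdot v(x)=0\}-\#\{x\ne0:a\cdot v(x)=1\}\Big).$$

The polynomial $a\cdot v(x)-1$ is nonzero and has degree at most $3$. So every eigenvalue is at least $-3q/2$. ∎

### Proof of Theorem 3

Take $H,t,d,\lambda$ from Lemma 9, and let $A_H$ be the adjacency matrix of $H$. Put

$$B=A_H+\lambda I,\qquad \rho=\frac{d+\lambda}t=\frac{q+2}{2q^2}\le\frac12 .$$

Let $J$ be the all-ones matrix. Then $B-\rho J$ is positive semidefinite: it annihilates the all-ones vector, and on the orthogonal complement it agrees with the positive semidefinite matrix $B$.

Let $X$ and $Y$ be disjoint sets of size $s=n/2$. Split each of them into $t$ equal blocks indexed by $V(H)$. If $u$ and $v$ lie on the same side, in blocks $i$ and $j$, put $\omega(u,v)=B_{ij}$. If they lie on opposite sides, put $\omega(u,v)=\rho$.

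Condition 1 of Lemma 7 holds because the rows of $B$ sum to $\rho t$. Condition 2 follows by applying the positive semidefiniteness of $B-\rho J$ to the vector of block sums of $a$. Hence every triangle-free graph on $X\cup Y$ has $\omega$-weight at most

$$\rho s^2=\frac{d+\lambda}{4t}\,n^2.\tag{7}$$

There are three types of unordered pairs of distinct vertices with positive weight. The last column of the table defines a function $f$ on them.

| Type of pair | $\omega$ | Total $\omega$-weight | $f$ |
|---|---|---|---|
| opposite sides | $\rho$ | $\frac{d+\lambda}{4t}n^2$ | $1/2$ |
| same side, blocks adjacent in $H$ | $1$ | $\frac{d}{4t}n^2$ | $0$ |
| same block | $\lambda$ | $(\frac{\lambda}{4t}-o(1))n^2$ | $1$ |

The function $f$ is a fractional cover of any graph formed from these pairs. A triangle meeting both sides has two edges of the first type. A triangle inside one side has an edge of the third type, because $H$ is triangle-free.

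In both random graphs below, with probability $1-o(1)$ the number of edges of each type is within $o(n^2)$ of its expectation.

**(a)** Include each pair $uv$ independently with probability $\omega(u,v)/\lambda\le1$. Then

$$m=\Big(\frac{d+\lambda}{2t\lambda}+o(1)\Big)n^2=\Big(\frac{q+2}{6q^3}+o(1)\Big)n^2 .$$

By (7) and Lemma 8, with $\gamma\to0$ sufficiently slowly, we may choose the graph so that every triangle-free subgraph has at most $(\frac{d+\lambda}{4t\lambda}+o(1))n^2=(\frac12+o(1))m$ edges. Thus $\tau=(\frac12-o(1))m$.

The first type makes up a fraction $\frac12+o(1)$ of the edges. The third type makes up a fraction $\frac{\lambda}{2(d+\lambda)}+o(1)=\frac3{2(q+2)}+o(1)$. So $f$ gives the stated bound on $\tau^*$.

**(b)** Include each pair $uv$ of the first two types independently with probability $\omega(u,v)$, and include no pair of the third type. Then $m=(\frac{2d+\lambda}{4t}+o(1))n^2$. By (7) and Lemma 8, we may choose the graph so that

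$$\tau\ge m-\Big(\frac{d+\lambda}{4t}+o(1)\Big)n^2=\Big(\frac{q-1}{8q^2}-o(1)\Big)n^2 .$$

The cover $f$ gives

$$\tau^*\le\Big(\frac{d+\lambda}{8t}+o(1)\Big)n^2=\Big(\frac{q+2}{16q^2}+o(1)\Big)n^2.\qquad∎$$

### Proof of the upper bound in Theorem 1

If $\beta>1/24$, the bound follows from $\pi(\beta)\le1/3$. Otherwise, let $q\ge2$ be the largest power of $2$ with $q\le(6\beta)^{-1/2}$. Then $\frac{q+2}{6q^3}>\beta$. So for any fixed $\delta>0$, all sufficiently large graphs from Theorem 3(a) are $\delta$-hard and have $m\ge\beta n^2$. Since $\nu\le\tau^*$ and $2q>(6\beta)^{-1/2}$,

$$\pi(\beta)\le\frac14+\frac3{2(q+2)}<\frac14+3\sqrt{6\beta}<\frac14+8\sqrt\beta .$$

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Liu and Zeng [8] proved the next lemma with the smaller saving $|P|^3/(36n^4)$, using a single pair of vertex classes. We use many pairs at once, chosen by a random matching. The classes come from neighbourhoods of random vertices, as in Yuster's proof [10].

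**Lemma 10.** *Suppose that $E(G)$ is partitioned into sets $Z$ and $P$ so that every triangle has at most one edge in $Z$. Then*

$$\tau\le|P|-\frac{|P|^2}{7n^2}.$$

*Proof.* We may assume $P\neq\emptyset$. Put $b=|P|/n^2<1/2$ and $k=\lceil1/b\rceil$. Then $3\le k\le\frac3{2b}$.

Choose vertices $v_1,\dots,v_k$ independently and uniformly at random. Give a vertex $x$ the least colour $i\le k$ such that $xv_i\in Z$. If there is no such $i$, call $x$ *free*, and give it an independent uniformly random colour from $\{k+1,\dots,2k\}$.

By the hypothesis on $Z$, each of the first $k$ colour classes is an independent set in $G$. So a monochromatic edge has two free ends, and any given edge is monochromatic with probability at most $1/k$.

Independently, choose a uniformly random perfect matching of the $2k$ colours. Keep the following edges, and delete all others:

* the edges of $Z$ that are not monochromatic;
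* the edges of $P$ whose ends have matched colours.

The kept graph is triangle-free. Indeed, a triangle in it would have two edges $xy,xz\in P$. Then $y$ and $z$ have the same colour, so $yz$ was deleted.

The expected number of kept edges of $P$ is at least

$$|P|\Big(1-\frac1k\Big)\frac1{2k-1}\ge\frac{2|P|}{5k}.$$

Let $d_x$ be the degree of $x$ in $Z$. The vertex $x$ is free with probability $(1-d_x/n)^k\le\exp(-kd_x/n)$. Since $y\exp(-y)\le1/\mathrm e$ for $y\ge0$, the expected number of deleted edges of $Z$ is at most

$$\frac1{2k}\sum_x d_x\exp(-kd_x/n)\le\frac{n^2}{2\mathrm ek^2}\le\frac{|P|}{2\mathrm ek}.$$

Finally, $\frac25-\frac1{2\mathrm e}>\frac3{14}$. So the expected total number of deleted edges is at most

$$|P|-\frac{3|P|}{14k}\le|P|-\frac{b|P|}7.\qquad∎$$

**The inequality.** Let $f$ be an optimal fractional cover. As in [8], we split the edges into light, medium and heavy ones:

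$$Z=\{e: f(e)<\tfrac15\},\qquad P=\{e: \tfrac15\le f(e)\le\tfrac35\},\qquad U=\{e: f(e)>\tfrac35\}.$$

Every triangle of $G-U$ has at most one edge in $Z$, since otherwise its weight would be less than $1$. Applying Lemma 10 to $G-U$ gives

$$\tau\le|U|+|P|-\frac{|P|^2}{7n^2}.\tag{8}$$

Averaging Lemma 4 over a uniformly random $\eta\in[0,1/3)$ gives

$$\tau\le\sum_e r(f(e)),\qquad\text{where}\quad
r(x)=\begin{cases}3x/2,&0\le x\le1/3,\\ 3x-1/2,&1/3\le x\le1/2,\\ 1,&1/2\le x\le1.\end{cases}\tag{9}$$

For every $x\in[0,1]$,

$$6r(x)+\mathbf 1[x\ge\tfrac15]+\mathbf 1[x>\tfrac35]\le14x.\tag{10}$$

Indeed, on the intervals $[0,\frac15)$, $[\frac15,\frac13]$, $[\frac13,\frac12]$, $[\frac12,\frac35]$ and $(\frac35,1]$, the left side equals $9x$, $9x+1$, $18x-2$, $7$ and $8$, respectively.

Add (8) to six times (9), and apply (10). This gives

$$7\tau\le14\tau^*-|U|-\frac{|P|^2}{7n^2}.$$

By (8) we also have $\tau^2\le(|P|+|U|)^2\le|P|^2+2m|U|\le|P|^2+n^2|U|$. Therefore $7\tau\le14\tau^*-\tau^2/(7n^2)$, which is the claimed inequality.

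**The consequence.** Suppose that $\tau\ge\beta n^2$, so that $\beta<1$. The inequality and (1) give $(1+\beta/49)\tau\le2\nu+o(n^2)$. Moreover $\nu\ge\tau/3\ge\beta n^2/3$, and

$$\frac2{1+\beta/49}=2-\frac{2\beta}{49+\beta}<2-\frac\beta{25}.$$

Hence $\tau\le(2-\beta/25)\nu$ for all sufficiently large $n$.

**The converse.** Let $\beta\le1/64$, and let $q\ge4$ be the largest power of $2$ with $q\le\frac1{16\beta}$. Then $\frac{q-1}{8q^2}>\frac1{16q}\ge\beta$ and $q>\frac1{32\beta}$. So all sufficiently large graphs from Theorem 3(b) satisfy $\tau\ge\beta n^2$ and

$$\frac\tau\nu\ge\frac\tau{\tau^*}\ge2-\frac6{q+2}-o(1)>2-192\beta.\qquad∎$$

## 6. Remarks

We have not determined the best constants in Theorems 1 and 2. In particular, we do not know whether $(\pi(\beta)-\frac14)/\sqrt\beta$ converges as $\beta\to0$.

Our $\delta(\beta)$ in Theorem 1 comes from the regularity lemma, whereas in Yuster's theorem it can be taken polynomial in $\beta$. Theorem 2 recovers a gain linear in $\beta$ when $\delta$ is a sufficiently small constant multiple of $\beta$. We do not know whether a polynomially small $\delta$ suffices for a gain of order $\sqrt\beta$.
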